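\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theor}[prop]{Theorem}
\newtheorem{defin}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{\textbf{On the classification of Hirzebruch-Jung singularities
by the eigenvalues of a derivation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hirzebruch-Jung singularity is the germ at the closed orbit of the affine
toric variety given by a lattice and a simplicial cone of maximal dimension.
Popescu-Pampu proved that such a germ determines the lattice and the cone.
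We give a short proof of this theorem by linear algebra. The monoid of
lattice points of the dual cone is recovered as the set of eigenvalues of any
derivation of the completed local ring whose eigenvalues are simple. The
proof uses no covering space, resolution or algebraic group, and it applies
unchanged to toric germs which are neither simplicial nor normal.
\end{abstract}

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\section{Introduction}

In this paper we give an elementary proof of the analytical classification of
Hirzebruch-Jung singularities of arbitrary dimension. It consists in
specializing in two ways the eigenvalues of a pencil of derivations.
\medskip

We keep the vocabulary of \cite{PP}. A \textit{maximal pair} $(\W,\sigma)$
consists of a lattice $\W$ and a strictly convex rational polyhedral cone
$\sigma\subset\W\otimes\R$ with non-empty interior. An \textit{isomorphism} of
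pairs is an isomorphism of the lattices which matches the cones. Let $\M$ and
$\check\sigma$ be the duals of $\W$ and $\sigma$. The toric variety
$\cZ(\W,\sigma):=\mathrm{Spec}\,\C[\check\sigma\cap\M]$ has a unique fixed
point $0$. When $\sigma$ is simplicial, any germ analytically isomorphic to
$(\cZ(\W,\sigma),0)$ is called a \textit{Hirzebruch-Jung singularity}. The
main result of \cite{PP} is the following:
\medskip

\textit{Two maximal simplicial pairs which define analytically isomorphic
germs are isomorphic.}
\medskip

For surfaces this goes back to Hirzebruch \cite{H}, who used the minimal
resolution. In any dimension, Popescu-Pampu extends the universal covering of
the smooth part of the germ to a finite map. He identifies it with a toric
quotient map by the Grauert-Remmert theorem, and he reads the pair from the
action of the covering group. This is close to Prill's classification of
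quotient singularities \cite{P}.

The statement is also known without the simplicial hypothesis, by a theorem
of Demushkin \cite{D}. Gubeladze \cite{G} proved an analogue for monoid
algebras which need not be normal. Gonz\'alez P\'erez and Gonzalez-Sprinberg
\cite[Corollary 3.3]{GG} deduced from it the case of non-normal germs, using
divisorial valuations. The most direct general argument we know regards the
automorphisms of the completed local ring as a projective limit of algebraic
groups. One shows that a toric structure gives a maximal torus, and one applies
the conjugacy theorem for maximal tori (see \cite{W} and
\cite[Expos\'e VIII, 3.6]{ILO}). In a similar spirit, Campillo, Grabowski and
M\"uller \cite{CGM} recover certain simplicial monoids from the Lie algebra of
derivations, by the conjugacy theorem for Cartan subalgebras.

Thus the classification is not new, and our contribution is its proof. We
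obtain it from the following description of the monoid (theorem \ref{main}):
\medskip

\textit{If a derivation of the completed local ring of $(\cZ(\W,\sigma),0)$
preserves the maximal ideal and has simple eigenvalues modulo each power of
it, then these eigenvalues form a monoid isomorphic to $\check\sigma\cap\M$.}
\medskip

Each toric structure on the germ provides such a derivation, so all of them
have the same monoid. To prove the statement, we join the given derivation to
a toric one by a line. The eigenvalues along the line are algebraic functions
of the parameter. They form a monoid, because a product of eigenvectors is an
eigenvector, and evaluation at either end is an isomorphism. No conjugacy
statement is used or proved. Apart from linear algebra and the definition of
toric varieties, we need only the lying-over theorem for integral extensions.

Two ideas are borrowed. Joining two generic elements comes from the classical
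proof that Cartan subalgebras are conjugate, which rests on the connectedness
of the set of regular elements \cite[Chapter III]{S}. The monoid of eigenvalues
of a derivation is a familiar object (see for instance \cite{MM}). We have not
found in the literature the argument by specialization given here.

Section \ref{gener} fixes the notation, and section \ref{mainres} contains the
whole proof of the classification. Section \ref{example} illustrates it on a
surface. In section \ref{orb} we deduce the explicit formula by which the
result is expressed in \cite[Theorem 4.4]{PP}, under weaker hypotheses. We end
with a question in section \ref{quest}.

\section{Generalities on toric germs} \label{gener}

Let $(\W,\sigma)$ be a maximal pair and $S:=\check\sigma\cap\M$. The monoid $S$
is finitely generated. It generates $\M$ as a group and $\check\sigma$ as a cone
(see \cite[Chapter 1]{F}). Hence \textit{the monoid $S$ determines the pair up
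to isomorphism}.

Choose $w$ in the interior of $\sigma$, with $\Q$-linearly independent
coordinates in a basis of $\W$. Then $m\mapsto(w,m)$ embeds $S$ in the additive
monoid $\R_+$ of non-negative real numbers. From now on we use only the fact that
\textit{$S$ is a finitely generated submonoid of $\R_+$}.

For a field $K$, let $K[[S]]$ be the ring of formal series
$\sum_{s\in S}c_sx^s$ with $c_s\in K$. Bounded subsets of $S$ are finite, so
every non-zero series has a lowest term. Lowest terms multiply, so
\textit{$K[[S]]$ is a domain}.

The completed local ring of the toric germ is $R:=\C[[S]]$. Its maximal ideal
$\m$ is generated by the $x^s$, where $s$ runs through a finite set of non-zero
generators of $S$. For $n\geq1$, the algebra $R_n:=R/\m^n$ therefore has the
basis $(x^s)_{s\in S_n}$, where $S_n$ is the set of elements of $S$ which are
not sums of $n$ non-zero elements. The sets $S_n$ are finite and increase to
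$S$. So, for any field $K\supset\C$:
\begin{equation} \label{lim}
  K[[S]]=\varprojlim\; K\otimes_{\C}R_n .
\end{equation}

Let $\delta$ be a $\C$-linear derivation of $R$ with $\delta(\m)\subset\m$.
By the Leibniz rule it preserves $\m^n$, so it induces a derivation
$\delta_n$ of $R_n$.

\begin{defin} \label{mf}
We call $\delta$ \textbf{multiplicity-free} if, for every $n$, the
characteristic polynomial of $\delta_n$ has only simple roots. Let
$\Sp(\delta_n)$ be the set of these roots. The \textbf{spectrum} of $\delta$ is
$\Sp(\delta):=\bigcup_n\Sp(\delta_n)\subset\C$.
\end{defin}

These notions depend only on the $\C$-algebra $R$ and on $\delta$. The basic
example is the \textit{Euler derivation} $E:=x\frac{d}{dx}$. As $E(x^s)=sx^s$,
it is multiplicity-free, with $\Sp(E_n)=S_n$ and $\Sp(E)=S$.

\section{The analytical classification of toric germs} \label{mainres}

In this section we recover $S$ from the algebra $R=\C[[S]]$.

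\begin{theor} \label{main}
The spectrum of any multiplicity-free derivation $\delta$ of $R$ is an
additive submonoid of $\C$ isomorphic to $S$.
\end{theor}

\noindent\textbf{Proof:} Let $K$ be an algebraic closure of $\C(t)$, and $B$ the
integral closure of $\C[t]$ in $K$. For $a\in\{0,1\}$, some prime ideal of $B$
lies over $(t-a)$, by \cite[Theorem 5.10]{AM}. The quotient is a domain integral
over $\C$, so it equals $\C$. This gives morphisms of $\C$-algebras
$\epsilon_0,\epsilon_1:B\to\C$ with $\epsilon_a(t)=a$.

Consider on $K\otimes R_n$ the $K$-linear derivation
$$\Delta_n:=(1-t)E_n+t\,\delta_n ,$$
and let $\Lambda_n\subset K$ be its set of eigenvalues. Its characteristic
polynomial is monic with coefficients in $\C[t]$, so it is a product
$\prod_i(X-\lambda_i)$ with $\lambda_i\in B$. Applying $\epsilon_0$ and
$\epsilon_1$ to this product, we get the characteristic polynomials of $E_n$ and
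$\delta_n$, whose roots are simple. Hence the $\lambda_i$ are distinct,
$\Delta_n$ is diagonalizable, and we have two bijections:
\begin{equation} \label{bij}
  S_n\stackrel{\epsilon_0}{\longleftarrow}\Lambda_n
     \stackrel{\epsilon_1}{\longrightarrow}\Sp(\delta_n).
\end{equation}

The surjection $K\otimes R_{n+1}\to K\otimes R_n$ intertwines the diagonalizable
operators $\Delta_{n+1}$ and $\Delta_n$. So every eigenvector of $\Delta_n$
lifts to an eigenvector of $\Delta_{n+1}$ with the same eigenvalue. It follows
that the sets $\Lambda_n$ increase. By (\ref{lim}), it also follows that their
union $\Lambda$ is exactly the set of eigenvalues of the derivation
$\Delta:=\varprojlim\Delta_n$ of $K[[S]]$.

If $\Delta f=\lambda f$ and $\Delta g=\lambda' g$ with $f,g\neq0$, then
$\Delta(fg)=(\lambda+\lambda')fg$, and $fg\neq0$ because $K[[S]]$ is a domain.
Moreover $\Delta1=0$. So $\Lambda$ is an additive submonoid of $B$. By
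(\ref{bij}), the additive maps $\epsilon_0$ and $\epsilon_1$ send it bijectively
onto $S$ and onto $\Sp(\delta)$. \hfill $\Box$
\medskip

The classification follows at once:

\begin{corollary} \label{isom}
Let $S,S'$ be finitely generated submonoids of $\R_+$. If the $\C$-algebras
$\C[[S]]$ and $\C[[S']]$ are isomorphic, then $S\simeq S'$. In particular, two
maximal pairs are isomorphic if and only if the germs they define are
analytically isomorphic.
\end{corollary}

\noindent\textbf{Proof:} An isomorphism carries the Euler derivation of
$\C[[S']]$ to a multiplicity-free derivation of $\C[[S]]$ with spectrum $S'$.
So $S'\simeq S$ by theorem \ref{main}. Isomorphic germs have isomorphic completed
local rings, and the monoid determines the pair. Conversely, isomorphic pairs
define isomorphic varieties with corresponding fixed points. \hfill $\Box$
\medskip

\noindent\textbf{Remark:} The cone was not assumed to be simplicial, which is
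the situation of \cite[Question 2]{PP}. Normality played no role either: any
finitely generated submonoid of a lattice which spans a strictly convex cone
embeds in $\R_+$ as in section \ref{gener}. So corollary \ref{isom} contains
\cite[Corollary 3.3]{GG}.

\section{A bidimensional example} \label{example}

Let $\alpha>0$ be irrational and let $S$ be generated by $2$, $1+\alpha$ and
$2\alpha$. With $u=x$ and $v=x^{\alpha}$, the ring $R=\C[[u^2,uv,v^2]]$ is that of
the quadratic cone, and $E=u\partial_u+\alpha v\partial_v$. The coordinates
$u+v$, $u-v$ give another toric structure. Its Euler derivation $\delta$ is
defined by $\delta(u+v)=u+v$ and $\delta(u-v)=\alpha(u-v)$. On linear forms in
$u,v$, the operator $(1-t)E+t\delta$ has the eigenvalues
$$\lambda_{\pm}=\frac{1+\alpha}{2}\pm\frac{1-\alpha}{2}\sqrt{(1-t)^2+t^2}.$$
The monoid $\Lambda$ is generated by $2\lambda_+$, $\lambda_++\lambda_-$ and
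$2\lambda_-$. Each of $\epsilon_0,\epsilon_1$ sends the square root to $1$ or to
$-1$. The different choices give the two isomorphisms from $S$ to $\Sp(\delta)$,
which differ by the exchange of the edges of the cone.

\section{Comparison with the orbifold map} \label{orb}

In \cite{PP} the classification is expressed by a formula for the pair in terms
of a representation. In this section, which is not needed for corollary
\ref{isom}, we recover that formula.

Let $\rho$ be a $d$-dimensional complex representation of a finite abelian
group $\Gamma$. Choose a basis in which it is diagonal, and set:
$$W(\rho):=\{w\in\Q^d:\
  \mathrm{diag}(e^{2i\pi w_1},\dots,e^{2i\pi w_d})\in\rho(\Gamma)\},
  \qquad \sigma_0:=\R_+^d .$$
Another choice of basis only permutes the coordinates. We use Cartan's theorem
\cite{C} that the analytical quotient of $\C^d$ by a finite linear group is the
affine variety defined by the algebra of invariant polynomials.

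\begin{prop} \label{quot}
Suppose that $(\cZ(\W,\sigma),0)$ is written in any way as the quotient of a
smooth germ by a finite abelian group $\Gamma$. Let $\rho$ be the action of
$\Gamma$ on the cotangent space of that germ. Then
$(\W,\sigma)\simeq(W(\rho),\sigma_0)$.
\end{prop}

\noindent\textbf{Proof:} By averaging over $\Gamma$, we lift a basis of
eigenvectors of $\rho$ to local coordinates $y_1,\dots,y_d$ which are
eigenfunctions of $\Gamma$. A monomial $y^m$ is invariant if and only if
$(w,m)\in\Z$ for all $w\in W(\rho)$. So the quotient is the germ
$(\cZ(W(\rho),\sigma_0),0)$, and corollary \ref{isom} applies. \hfill $\Box$
\medskip

Here $\Gamma$ may contain reflections, and no uniqueness of the presentation is
required. The formula of \cite{PP} concerns one particular presentation. The
\textit{orbifold map} of a Hirzebruch-Jung singularity $(\cZ,0)$ is the finite
map from a normal germ which extends the universal covering of the smooth part
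of $(\cZ,0)$. Let $\rho(\cZ)$ be the action of its covering group on the
cotangent space of its source.

\begin{corollary} (Popescu-Pampu \cite[Theorem 4.4]{PP})
If $(\W,\sigma)$ is a maximal simplicial pair and $\cZ=\cZ(\W,\sigma)$, then
$(\W,\sigma)\simeq(W(\rho(\cZ)),\sigma_0)$.
\end{corollary}

\noindent\textbf{Proof:} By proposition \ref{quot}, it suffices to see that the
orbifold map is the quotient of a smooth germ by a finite abelian group. This
fact is already needed to define $W(\rho(\cZ))$. For completeness we include its
classical proof, following \cite{P} and \cite{PP}.

Take as a basis of $\W\otimes\Q$ the primitive vectors on the edges of $\sigma$,
so that $\Z^d\subset\W$ and $\sigma=\sigma_0$. The group $\Gamma=\W/\Z^d$ acts
faithfully on $\C^d$ by the matrices $\mathrm{diag}(e^{2i\pi w_k})$, with
quotient map $\mu:\C^d\to\cZ$. By primitivity, no element of $\W$ has exactly
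one non-integral coordinate. So the set $F$ of points with non-trivial
stabilizer is a finite union of linear subspaces of codimension at least $2$.
Outside $F$, the map $\mu$ is a local isomorphism. Over the smooth part of $\cZ$,
its Jacobian can thus vanish only in codimension at least $2$, hence nowhere. As
$\mu$ is not locally injective at points of $F$, we get
$F=\mu^{-1}(\mathrm{Sing}\,\cZ)$. For a ball $U$ centered at $0$, the set
$U\setminus F$ is simply connected. It is therefore the universal covering of
the smooth part of $U/\Gamma$, with group $\Gamma$, and $\mu$ is the orbifold
map. \hfill $\Box$

\section{A question} \label{quest}

The arguments by conjugacy of tori remain valid in characteristic $p>0$. Ours
does not: a derivation then kills all $p$-th powers, so it is never
multiplicity-free when $S\neq0$.
\medskip

\noindent\textbf{Question} \textit{Can corollary \ref{isom} be proved over a
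field of positive characteristic by a similar specialization of eigenvalues?}

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah, I.~G. Macdonald, \textit{Introduction to commutative
algebra}, Addison-Wesley, 1969.

\bibitem{CGM} A. Campillo, J. Grabowski, G. M\"uller, \textit{Derivation algebras
of toric varieties}, Compositio Math. \textbf{116} (1999), 119--132.

\bibitem{C} H. Cartan, \textit{Quotient d'un espace analytique par un groupe
d'automorphismes}, in Algebraic geometry and topology, Princeton Univ. Press,
1957, 90--102.

\bibitem{D} A.~S. Demushkin, \textit{Combinatorial invariance of toric
singularities}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982), no.~2, 80--87.

\bibitem{F} W. Fulton, \textit{Introduction to toric varieties}, Princeton Univ.
Press, 1993.

\bibitem{GG} P.~D. Gonz\'alez P\'erez, G. Gonzalez-Sprinberg, \textit{Analytical
invariants of quasi-ordinary hypersurface singularities associated to divisorial
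valuations}, Kodai Math. J. \textbf{27} (2004), 164--173. Numbering as in
arXiv:math/0311507.

\bibitem{G} J. Gubeladze, \textit{The isomorphism problem for commutative monoid
rings}, J. Pure Appl. Algebra \textbf{129} (1998), 35--65.

\bibitem{H} F. Hirzebruch, \textit{\"Uber vierdimensionale Riemannsche Fl\"achen
mehrdeutiger analytischer Funktionen von zwei komplexen Ver\"anderlichen}, Math.
Ann. \textbf{126} (1953), 1--22.

\bibitem{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), \textit{Travaux de Gabber
sur l'uniformisation locale et la cohomologie \'etale des sch\'emas
quasi-excellents}, Ast\'erisque \textbf{363--364} (2014), arXiv:1207.3648.

\bibitem{MM} K. Masuda, M. Miyanishi, \textit{Algebraic derivations on affine
domains}, arXiv:1301.3259.

\bibitem{PP} P. Popescu-Pampu, \textit{On higher dimensional Hirzebruch-Jung
singularities}, arXiv:math/0306118.

\bibitem{P} D. Prill, \textit{Local classification of quotients of complex
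manifolds by discontinuous groups}, Duke Math. J. \textbf{34} (1967), 375--386.

\bibitem{S} J.-P. Serre, \textit{Complex semisimple Lie algebras}, Springer, 1987.

\bibitem{W} J. W{\l}odarczyk, \textit{Toroidal varieties and the weak
factorization theorem}, Invent. Math. \textbf{154} (2003), 223--331.

\end{thebibliography}

\end{document}
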